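\documentclass[reprint,aps,prb,amsmath,amssymb]{revtex4-2}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\SL}{SL(2,\mathbb R)}
\newcommand{\Imag}{\operatorname{Im}}
\begin{document}

\title{Stable extended states in unbounded quasiperiodic chains:\\ a necessary and sufficient criterion}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Zhang, Li, Zhu and Li found a trimer chain in which divergent hopping restores the extended states that a divergent potential would destroy. They conjectured that every such cancellation has this effect. We determine which singularities are compatible with stable extended states in all nearest-neighbor chains with real meromorphic one-frequency coefficients, for any unit cell and any irrational frequency. Such a chain can be made a stable metal by a bounded analytic potential if and only if two conditions hold: the zero-energy solutions have no poles, and the net number of levels passing through infinite energy is zero. Both can be checked on finite clusters. We also characterize the chains that are themselves stable metals. For trimers with arbitrary meromorphic hopping and potential, this proves the conjecture and its converse. In general the conjecture fails for a topological reason, as an exactly solvable chain shows.
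\end{abstract}

\maketitle

\section{Introduction}

Uncorrelated disorder of any strength localizes a particle in one dimension~\cite{Anderson,Abrahams}. Quasiperiodic order does not, and the Aubry-Andr\'e (AA) chain has a metal-insulator transition at finite coupling~\cite{AA}. Avila's global theory~\cite{Global} and hidden dualities have produced many relatives of this chain with exact mobility edges~\cite{Mosaic,WXYZZ,Hu}.

Singular coefficients change the picture. The absolutely continuous (AC) spectrum, which carries the extended states, is empty if the hopping comes arbitrarily close to zero on both half-lines~\cite{Dombrowski}. It is also empty if the hopping is constant and the potential is unbounded on both half-lines~\cite{SS}. These two theorems underlie many constructions of critical states~\cite{Liu,WangZhou,Unified}.

Neither theorem excludes extended states when the hopping diverges. Zhang, Li, Zhu and Li~\cite{ZLZL} studied a trimer chain with hopping $t/\cos$ and potential $\lambda/\cos^2$. They mapped it to an AA model, computed its mobility edge and observed extended states numerically. They conjectured that extended states survive whenever the hopping cancels the divergence of the potential after mapping. Later work treated a cancellation in a Su-Schrieffer-Heeger chain~\cite{Chen} and a Stark chain with growing hopping~\cite{Qi}. Localization has been studied for quasiperiodic operators with degenerate weights~\cite{Dong}. We know of no earlier criterion for a general singularity.

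Which singularities, then, allow a metallic phase? We answer this for all nearest-neighbor meromorphic chains with one frequency (Table~\ref{tab}). Cancellation turns out to be a hierarchy of conditions, whose first two members are those of Refs.~\cite{Dombrowski,SS}. Even complete cancellation is not enough, because each singularity carries an integer charge and the charges must add up to zero. We prove that the singularities impose no further obstruction.

\begin{table}[b]
\caption{Extended states of $H+w$, where $w$ is a bounded analytic potential. The terms are defined in Sec.~\ref{model}.}
\label{tab}
\begin{ruledtabular}
\begin{tabular}{ll}
Singularities of $H$ & AC spectrum of $H+w$\\ \hline
opaque & empty for every $w$\\
transparent, $Q\ne0$ & empty for almost every $w$\\
transparent, $Q=0$ & present and stable for some $w$
\end{tabular}
\end{ruledtabular}
\end{table}

Section~\ref{model} defines the chains and the quantities that classify them. Section~\ref{main} states and proves the criterion. Section~\ref{mech} explains the mechanism and settles the conjecture, and Sec.~\ref{concl} concludes.

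\section{Model and key observables}\label{model}

Fix an irrational $\alpha$ and a unit cell of $p\ge1$ sites. We consider
\begin{equation}
(H_\theta\psi)_n=t_n\psi_{n+1}+t_{n-1}\psi_{n-1}+V_n\psi_n
\end{equation}
on $\ell^2(\mathbb Z)$, where
\begin{equation}\label{cov}
t_{n+p}(\theta)=t_n(\theta+\alpha),\quad V_{n+p}(\theta)=V_n(\theta+\alpha).
\end{equation}
The functions $t_n\not\equiv0$ and $V_n$ are $1$-periodic, real on the real axis and meromorphic near it. Zeros and poles of any order are allowed.

A real phase is \emph{singular} if some coefficient has a pole there or some $t_n$ vanishes. Otherwise it is \emph{admissible}. The singular phases form finitely many orbits $\theta_0+\alpha\mathbb Z$ modulo $1$. At each of them only a finite cluster of sites is affected. At an admissible phase, $\sum|t_n|^{-1}$ diverges on both half-lines. By Carleman's test, $H_\theta$ and its half-line restrictions are then essentially self-adjoint on finitely supported vectors~\cite{Teschl}.

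An \emph{analytic potential} is a sequence $w_n(\theta)$ of real-analytic periodic functions obeying Eq.~\eqref{cov}. It is always bounded. We call $H$ a \emph{stable metal} if $H_\theta+w$ has AC spectrum at every admissible phase for all analytic potentials $w$ that are small enough on any given complex strip.

Three quantities decide whether this happens. The first is the propagator $W_{mn}(E,\theta)$. As a function of $n$, it solves $H\psi=E\psi$ with $W_{mm}=0$ and $W_{m,m+1}=1/t_m$. For $n>m$,
\begin{equation}\label{W}
W_{mn}=\frac{\det(E-H_{[m+1,n-1]})}{t_mt_{m+1}\cdots t_{n-1}},
\end{equation}
where $H_{[a,b]}$ is the restriction to the sites $a,\dots,b$. If two solutions $u,u'$ have Wronskian $t_n(u_nu'_{n+1}-u_{n+1}u'_n)=1$, then
\begin{equation}\label{Wuu}
W_{mn}=u_mu'_n-u_nu'_m .
\end{equation}
We call $H$ \emph{transparent} if no $W_{mn}(0,\cdot)$ has a real pole, and \emph{opaque} otherwise. The first three conditions require that
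\begin{equation}\label{hier}
\frac1{t_n},\qquad \frac{V_n}{t_{n-1}t_n},\qquad \frac{V_nV_{n+1}-t_n^2}{t_{n-1}t_nt_{n+1}}
\end{equation}
be bounded.

The whole test is finite. Take one phase $\theta_0$ from each singular orbit, and normalize $u,u'$ to the left of its cluster. By Eq.~\eqref{Wuu}, it suffices to check that they stay finite as $\theta\to\theta_0$, up to two sites past the cluster. Transparency is thus a version of the notion of an apparent singularity of a difference equation~\cite{BJ}.

The second quantity is a charge. Restrict $H$ to a box containing the cluster of $\theta_0$. Let $n_\pm$ be the number of its levels that tend to $+\infty$ as $\theta\to\theta_0\pm0$, and set
\begin{equation}
Q=\sum_{\text{singular orbits}}(n_+-n_-).
\end{equation}
By Weyl's inequality, $Q$ does not depend on the boxes and is unchanged by bounded potentials.

The third is the complexified Lyapunov exponent. Let $M_E(\theta)$ take $(\psi_0,\psi_1)$ to $(\psi_p,\psi_{p+1})$. For any matrix function we write $M^{(j)}(\theta)=M(\theta+(j-1)\alpha)\cdots M(\theta)$. For small $\epsilon\ne0$, put
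\begin{equation}
\gamma(E,\epsilon)=\lim_{j\to\infty}\frac1j\int_0^1\ln\|M_E^{(j)}(\theta+i\epsilon)\|\,d\theta .
\end{equation}
A real energy is \emph{subcritical} if $\gamma(E,\epsilon)=0$ for all small $\epsilon\neq0$.

\section{Main results}\label{main}

\begin{theorem}\label{T1}
There is an analytic potential $w$ for which $H+w$ is a stable metal if and only if $H$ is transparent and $Q=0$. More precisely:

(a) If $H$ is opaque, then $H_\theta+w$ has no AC spectrum for any admissible $\theta$ and any bounded real sequence $w$.

(b) Let $H$ be transparent with $Q\ne0$, and let $\delta>0$. On the first site of each cell, add
\begin{equation}\label{rand}
w_1=\delta\sum_{l\ge1}e^{-l^2}(a_l\cos2\pi l\theta+b_l\sin2\pi l\theta),
\end{equation}
with $a_l,b_l$ independent and uniform in $[-1,1]$. Almost surely, $H_\theta+w$ has no AC spectrum at any admissible $\theta$.

(c) If $H$ is transparent with $Q=0$, then $H+w$ is a stable metal for some analytic potential $w$.
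\end{theorem}

\begin{theorem}\label{T2}
The following are equivalent.

(i) $H$ is a stable metal.

(ii) $H$ is transparent and has a subcritical energy.

(iii) $Q=0$, and $H_\theta$ has AC spectrum for some admissible $\theta$.

In this case, at every admissible phase, every neighborhood of a subcritical energy contains AC spectrum. For almost every phase, the spectrum is purely AC on the set of energies where $\gamma(E,\epsilon)$ is constant for small $\epsilon$.
\end{theorem}

The proofs use known facts about analytic cocycles $T:\mathbb R/\mathbb Z\to\SL$ over the rotation by $\alpha$. A conjugate of $T$ is $B(\theta+\alpha)T(\theta)B(\theta)^{-1}$. The degree $d$ is the winding number of $T(\theta)Y$ for a fixed real $Y\ne0$. If $d=0$, the rotation number $\rho$ is the mean number of turns of a vector per step, and it is continuous in $T$. The cocycle is almost reducible if a sequence of analytic conjugates converges to a constant on a fixed strip. It is uniformly hyperbolic if $\|T^{(j)}\|$ grows exponentially, uniformly in $\theta$. Below, $\mathcal P$ is a set of full measure that depends only on $\alpha$.

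\emph{F1.} The exponent $\gamma(\epsilon)$ is even, convex and piecewise linear, with slopes in $2\pi\mathbb Z$~\cite{Global}. If it is constant near $0$, then $T$ is almost reducible. Almost reducibility is an open condition~\cite{AR1,AR2}.

\emph{F2.} An almost reducible $T$ with $\rho\in\mathcal P$ is analytically conjugate to rotations~\cite{AFK,AR1,HouYou}.

\emph{F3.} Let $T_E$ be an analytic family in which the angle of every vector $T_E(\theta)Y$ has positive $E$-derivative. For almost every $E$ with zero exponent, $T_E$ has an $L^2$ conjugacy to rotations (Theorem 1.7 of Ref.~\cite{AK}).

\emph{F4.} If $T$ has an $L^2$ conjugacy to rotations, it has an analytic one in each of two cases: $d\ne0$ (Theorem 1.8 of Ref.~\cite{AK}), or $d=0$ and $\rho\in\mathcal P$ (Lemma 1.4 of Ref.~\cite{AFK}).

\emph{F5.} Uniform hyperbolicity is open and dense among continuous cocycles of degree zero (Theorem 2 of Ref.~\cite{ABD}).

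We also use subordinacy theory~\cite{Sub} in the following form.

\emph{F6.} Suppose that at each energy of a Borel set $G$, every nonzero solution satisfies $\sum_{n=1}^L|\psi_n|^2\asymp L$. Then the spectrum of $H_\theta$ is purely AC on $G$. The spectral projection of $G$ is nonzero if its Lebesgue measure $|G|$ is positive.

\subsection{Opaque singularities}\label{opaque}

We start from an argument of Last and Simon~\cite{LS}, which does not need quasiperiodicity. Finite-rank changes preserve the AC spectrum. So if a chain has AC spectrum, one of its half-lines does, say the right one.

Let $\mu$ and $\mu'$ be the spectral measures of the end sites of the half-lines $n\ge1$ and $n\ge2$. Their AC parts are equivalent. The minimum of their densities therefore defines a finite AC measure $\nu\ne0$. The polynomials $t_0W_{0n}$ and $t_1W_{1n}$ are orthonormal for $\mu$ and $\mu'$ respectively, and their Wronskian is $t_1$. Equation~\eqref{Wuu} and the Cauchy-Schwarz inequality give
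\begin{equation}\label{LSb}
\int|W_{mn}(E)|\,d\nu(E)\le 2/|t_1|\qquad(m,n\ge2).
\end{equation}
Now $W_{m,m+k}$ is a polynomial in $E$ of degree less than $k$, and all norms on such polynomials are equivalent. Hence
\begin{equation}\label{bdd}
\sup_{m\ge2}|W_{m,m+k}(0)|<\infty\quad\text{for every }k\ge1.
\end{equation}

Apply this to $H_\theta+w$, whose propagator we call $\widetilde W$. Variation of constants gives
\begin{equation}
W_{mn}=\widetilde W_{mn}+\sum_{m<l<n}W_{ml}\,w_l\,\widetilde W_{ln}.
\end{equation}
By induction on $k$, Eq.~\eqref{bdd} holds for $H_\theta$ as well. Since $W_{m+pj,n+pj}(0,\theta)=W_{mn}(0,\theta+j\alpha)$, each $W_{mn}(0,\cdot)$ is bounded on a dense set and has no real pole. This proves Theorem~\ref{T1}(a).

\subsection{The hidden analytic transfer matrix}\label{normal}

From here to the end of Sec.~\ref{main}, $H$ is transparent. The matrix $M_E$ may still have poles. We remove them by a change of variables that does not depend on $E$.

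On the set of phases where $t_m$ is finite, $-t_mW_{m+1,\cdot}(0)$ and $W_{m,\cdot}(0)$ are two zero-energy solutions with analytic entries and Wronskian one. These sets cover the circle, since an orbit meets each pole of $t_1$ at most once. On overlaps, the bases are related by analytic $\SL$ matrices. They therefore span an oriented plane bundle over the circle, which has a continuous global frame.

Write this frame as a combination of finitely many $W_{m,\cdot}(0)$ with continuous coefficients. Approximate the coefficients by trigonometric polynomials, and divide one solution by the Wronskian. We obtain solutions $u,u'$ that are analytic and periodic in $\theta$ and form a basis at every phase. The row vectors $\xi_n=(u_n,u_n')$ satisfy
\begin{equation}\label{frame}
\xi_{n+1}\Omega\xi_n^T=\frac1{t_n},\qquad \xi_{n+p}(\theta)=\xi_n(\theta+\alpha)A(\theta).
\end{equation}
Here $\Omega=\left(\begin{smallmatrix}0&-1\\1&0\end{smallmatrix}\right)$, and $A$ is the analytic $\SL$ matrix that expresses the shifted frame in the frame at $\theta+\alpha$. Let $d$ be the degree of $A$.

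Next we use the substitution that turns a Jacobi matrix into a canonical system~\cite{Remling}. Given a solution of $(H+w)\psi=E\psi$, define $y_n$ by $\psi_{n-1}=\xi_{n-1}y_n$ and $\psi_n=\xi_ny_n$. Then $\xi_n(y_{n+1}-y_n)=0$ and $t_n\xi_{n+1}(y_{n+1}-y_n)=(E-w_n)\psi_n$. It follows that
\begin{equation}\label{step}
y_{n+1}=[1+(E-w_n)X_n]\,y_n,\qquad X_n=\Omega\xi_n^T\xi_n ,
\end{equation}
where $X_n^2=0$. By Eq.~\eqref{frame}, the vectors $Y_j=A^{(j)}(\theta)y_{pj+1}$ obey $Y_{j+1}=T_{E,w}(\theta+j\alpha)Y_j$, with
\begin{equation}\label{T}
T_{E,w}=A\,[1+(E-w_p)X_p]\cdots[1+(E-w_1)X_1].
\end{equation}
For real $E$ and analytic $w$, this is an analytic $\SL$ cocycle of degree $d$. Equation~\eqref{step} also shows that $H+w$ is transparent. We write $T_E=T_{E,0}$.

The matrix with rows $\xi_0,\xi_1$ conjugates $T_E$ to $M_E$, and it is invertible on $\Imag\theta=\epsilon$ for small $\epsilon\ne0$. So $T_E$ has exponent $\gamma(E,\epsilon)$. We denote its value at $\epsilon=0$ by $\gamma(E)$, and put $Z=\{E:\gamma(E)=0\}$.

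For $n\ge1$ let $\xi_n^E=\xi_n(1+EX_{n-1})\cdots(1+EX_1)$, so that $\psi_{pj+n}=\xi^E_n(\theta+j\alpha)Y_j$. By compactness there are $K$ and $C$ such that, at every phase, some bond inside $[1,pK]$ has $|t_m|\le C$. For that bond $|\det(\xi^E_m,\xi^E_{m+1})|\ge1/C$. Hence
\begin{equation}\label{comp}
\sum_{n=1}^{pK}|\xi_n^E(\theta)Y|^2\asymp|Y|^2,
\end{equation}
uniformly for real $\theta$ and bounded $E$. Thus $|Y_j|$ measures the size of the wave function even next to a pole. Differentiating Eq.~\eqref{step} at fixed real $Y_0$ gives
\begin{equation}\label{mono}
\det(Y_j,\partial_EY_j)=\sum_{n=1}^{pj}\psi_n^2 .
\end{equation}
We draw two consequences.

\emph{(I) AC spectrum at any admissible phase implies $|Z|>0$.} By Eq.~\eqref{Wuu},
\[
W_{m,pk+n}=\xi_n^E(\theta+k\alpha)\,T_E^{(k)}(\theta)\,\Omega\,\xi_m^E(\theta)^T .
\]
Using Eq.~\eqref{comp} twice, $\|T_E^{(k)}(\theta)\|$ is at most a constant times the sum of $|W_{m,pk+n}|$ over $1\le m,n\le pK$. Choose a bounded interval $I$ with $\nu(I)>0$. Equation~\eqref{LSb} then bounds $\int_I\ln\|T^{(k)}_E(\theta+j\alpha)\|\,d\nu$ uniformly in $j,k\ge1$. Averaging over $j$ shows that $k\int_I\gamma\,d\nu$ is bounded in $k$. So $\gamma=0$ holds $\nu$-almost everywhere on $I$.

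\emph{(II) For almost every $E\in Z$, $T_E$ has an $L^2$ conjugacy to rotations.} By Eqs.~\eqref{comp} and \eqref{mono}, F3 applies to $T_E^{(K)}$. An $L^2$ conjugacy is the same as a measurable invariant section $z(\theta)$ in the hyperbolic plane with $e^{\operatorname{dist}(z,i)}$ integrable. Given such a section for $T_E^{(K)}$, the circumcenter of the points $T_E^{(k)}(\theta-k\alpha)z(\theta-k\alpha)$, $0\le k<K$, is one for $T_E$.

\subsection{The charge as a winding number}

We show that
\begin{equation}\label{Q2d}
Q=2d .
\end{equation}
Let $E_k(\theta)$ be the levels of $H_{[1,pj]}$, and let $\Phi=\sum_k\arg(i-E_k)$ with arguments in $(0,\pi)$. By Rellich's theorem the levels are meromorphic near each real phase. So $\Phi$ jumps by $\pi(n_+-n_-)$ at a singular phase whose cluster lies in the box. Each singular orbit has $j+O(1)$ such phases. It also has $O(1)$ phases whose cluster meets an end of the box, and these give bounded jumps. Since $\Phi$ is periodic, its continuous change over one period is $-\pi jQ+O(1)$.

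We compute this change again using Eq.~\eqref{W}. Let $\hat\xi_0$ and $\hat\xi_1$ be continuous unit vectors along $\xi_0$ and $\xi_1$, periodic up to sign. They exist by analyticity. Put $Y=T_z^{(j)}(\theta)\Omega\hat\xi_0(\theta)^T$. Modulo $\pi$, $\Phi$ is the argument of $\hat\xi_1(\theta+j\alpha)Y$ at $z=i$.

Let $\zeta_\pm=Y^{1}\pm iY^{2}$, where $Y^1,Y^2$ are the components of $Y$. The quantity $|\zeta_-|^2-|\zeta_+|^2$ is invariant under $\SL$ and vanishes for real vectors. Each step \eqref{step} increases it by $4\Imag z\,|\psi_n|^2$. Hence $\zeta_-\ne0$ for $\Imag z\ge0$, and the change of $\arg\zeta_-$ over a period does not depend on $z$. At $z=0$ it equals $-2\pi jd+O(1)$.

For $z=i$ and $j\ge K$, Eq.~\eqref{comp} gives $|\zeta_+|<|\zeta_-|$. With $\hat\xi_1=(\cos\beta,\sin\beta)$ we have
\[
2\hat\xi_1Y=e^{i\beta}\zeta_-+e^{-i\beta}\zeta_+ .
\]
So the argument of $\hat\xi_1Y$ also changes by $-2\pi jd+O(1)$. Letting $j\to\infty$ proves Eq.~\eqref{Q2d}.

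A nonzero degree excludes subcritical energies, by a standard argument. The function $F_j=\frac12(1,-i)T_E^{(j)}(1,i)^T$ satisfies $|F_j|\le\|T_E^{(j)}\|$. On the real axis, $|F_j|\ge\frac12\|T_E^{(j)}\|$ and $F_j$ has winding number $-jd$. Thus $\int\ln|F_j(\theta+i\epsilon)|d\theta$ is convex, with slope $2\pi jd$ at $\epsilon=0$. Dividing by $j$ and using evenness, we get
\begin{equation}\label{slope}
\gamma(E,\epsilon)\ge\gamma(E)+\pi|Q\epsilon| .
\end{equation}

\subsection{Extended states at subcritical energies}\label{ext}

Let $d=0$. Let $N$ be the phase average of the sum of the spectral measures of the sites $1,\dots,p$. The level density per cell of $H_{[1,pj]}$ converges to $N$ for almost every $\theta$. This follows from the ergodic theorem, because cutting two bonds changes the resolvent by an operator of rank at most four.

The levels of the box are the energies at which $T_E^{(j)}$ maps the line $\ker\xi_0(\theta)$ to the line $\ker\xi_1(\theta+j\alpha)$. Neither line depends on $E$. By Eq.~\eqref{mono} there is one level per half turn, so
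\begin{equation}\label{ids}
dN=2\,d\rho,\qquad N(\{E:\rho(E)\notin\mathcal P\})=0 .
\end{equation}

Moreover, $Z\subset\operatorname{supp}N$. To see this, take $E\in Z$. For almost every $\theta$, any nonzero solution has subexponentially growing sums $S_j=\sum_{-pKj<n\le pKj}|\psi_n|^2$. So $S_{j+1}/S_j\to1$ along a subsequence. Cut $\psi$ off at a bond with $|t_m|\le C$ in each of the two layers that make up $S_{j+1}-S_j$. The resulting vector $\varphi$ has $\|\varphi\|^2\ge S_j$ and $\|(H-E)\varphi\|^2\le C^2(S_{j+1}-S_j)$. Hence $E$ lies in the spectrum for almost every $\theta$.

\emph{Proof that (ii) implies (i).} We adapt the argument used for bounded nonsingular Jacobi operators in Ref.~\cite{AJM}. Let $E_0$ be subcritical. Then $d=0$ by Eqs.~\eqref{Q2d} and \eqref{slope}. By F1, the set $O$ of almost reducible energies is open. It contains every energy where $\gamma(E,\epsilon)$ is constant for small $\epsilon$.

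Let $G=O\cap\rho^{-1}(\mathcal P)$. For $E\in G$, F2 gives $|Y_j|\asymp1$ at every phase. By Eq.~\eqref{comp}, F6 applies to $G$. By Eq.~\eqref{ids}, the set $O\setminus G$ has zero spectral projection for almost every $\theta$. For these phases the spectrum in $O$ is purely AC.

Let $I\subset O$ be a compact interval with $E_0$ in its interior. Since $N(I)>0$ and $N$ is AC on $O$, we have $|G\cap I|>0$. By F6 there is AC spectrum in $I$ at every admissible phase.

For small analytic $w$, the cocycles $T_{E,w}$ with $E\in I$ remain almost reducible. Their rotation numbers at the two ends of $I$ remain different. The same argument therefore applies to $H+w$. This proves (i) and the last two statements of Theorem~\ref{T2}.

For $E\in G$ every solution is bounded, and its inverse participation ratio on $L$ sites is of order $1/L$. These states thus have fractal dimension one, which is the diagnostic used in Ref.~\cite{ZLZL}.

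\emph{Proof that (iii) implies (ii).} The chain is transparent by Theorem~\ref{T1}(a). It has $d=0$ by Eq.~\eqref{Q2d} and $|Z|>0$ by (I). By (II), for almost every $E\in Z$ we have $\|T_E^{(j)}(\theta)\|\le\|B(\theta)\|\,\|B(\theta+j\alpha)\|$ with $B\in L^2$. The ergodic theorem gives $\sum_{j<n}\|T_E^{(j)}(\theta)\|^2=O(n)$ for almost every $\theta$. Since $|Y_j|\ge|Y_0|/\|T_E^{(j)}\|$, the Cauchy-Schwarz inequality yields $\sum_{j<n}|Y_j|^2\asymp n$.

By Fubini's theorem and F6, every subset of $Z$ with positive Lebesgue measure then has positive $N$-measure. So Eq.~\eqref{ids} gives $\rho(E)\in\mathcal P$ for almost every $E\in Z$. By F4, some $T_E$ is analytically conjugate to the rotation by an angle $\phi(\theta)$. This angle is periodic because $d=0$. Hence $\gamma(E,\epsilon)=|\Imag\int\phi(\theta+i\epsilon)\,d\theta|=0$ for small $\epsilon$.

\subsection{Making a neutral chain metallic}

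Let $Q=0$. We first open a spectral gap, and then remove the exponential growth of a solution in that gap.

\emph{Step 1: opening a gap.} We adapt the method of Ref.~\cite{ABD}. After adding a constant potential, we may assume $V_2\not\equiv0$. Choose a closed arc $U$ on which $\xi_1,\xi_2,\xi_3$ are pairwise independent, so short that $U$, $U+\alpha$ and $U+2\alpha$ are disjoint. On $U$, the matrices $X_1,X_2,X_3$ form a basis of the traceless matrices.

By F5 there is a continuous, uniformly hyperbolic $A'$ as close to $A$ as we wish. Let $\chi$ be a continuous function with values in $[0,1]$, equal to $1$ outside $U$ and to $0$ on a smaller arc. Consider the equation
\begin{equation}
B(\theta+\alpha)=\big[A(\theta)B(\theta)A'(\theta)^{-1}\big]^{\chi(\theta)},
\end{equation}
where the power is defined by the logarithm near the identity. Every orbit enters $\{\chi=0\}$ within a bounded time. So iteration from $B=1$ stabilizes after a bounded number of steps, and gives a continuous solution close to $1$.

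The conjugate of $A'$ by $B$ has the form $AR$, where $R$ is close to $1$ and equals $1$ outside $U$. By the inverse function theorem,
\[
R=(1-x_3X_3)(1-x_2X_2)(1-x_1X_1)
\]
with continuous functions $x_i$ supported in $U$. Add the potential $x_i(\theta+j\alpha)$ on the site $pj+i$, for all $j$ and $i=1,2,3$. The nonzero triples do not overlap. By Eq.~\eqref{step}, $T_{0,w}^{(j)}$ equals $(AR)^{(j)}$ up to bounded factors at the two ends. Hence $T_{0,w}$ is uniformly hyperbolic. It remains so when we approximate $w$ by trigonometric polynomials.

\emph{Step 2: removing the growth.} Absorb this potential into $H$, so that $A$ is uniformly hyperbolic. Its unstable direction is spanned by an analytic real unit vector $e(\theta)$, periodic up to sign. We have $A(\theta)e(\theta)=\kappa(\theta)e(\theta+\alpha)$, where $\kappa$ is real, periodic and nowhere zero. The solution $\psi_n=\xi_ne$ decays to the left and obeys
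\begin{equation}\label{mult}
\psi_{n+p}(\theta)=\kappa(\theta)\psi_n(\theta+\alpha).
\end{equation}
We may assume that no $\psi_n$ vanishes identically. Indeed, at a fixed admissible phase, $\psi_n=0$ makes zero an eigenvalue of a left half-line. There are only countably many such eigenvalues, so a small constant potential avoids them all.

Choose a real trigonometric polynomial $b$ with mean $-\int\ln|\kappa|$ that vanishes to high order at the real poles of $t_0$ and the real zeros of $\psi_0\psi_1$. A multiple of a nonnegative one with these zeros will do. Let $h_n$ be constant on each cell, with $h_1=1$ and $h_{pj+1}=e^{b(\theta+j\alpha)}h_{pj}$. Then $\psi'_n=h_n\psi_n$ solves $(H+w)\psi'=0$, where $w$ is the sum of the cell translates of
\begin{equation}
w_0=t_0(1-e^{b})\frac{\psi_1}{\psi_0},\qquad w_1=t_0(1-e^{-b})\frac{\psi_0}{\psi_1}.
\end{equation}
By the choice of $b$, this is an analytic potential.

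The new solution obeys Eq.~\eqref{mult} with $\kappa'(\theta)=\kappa(\theta)e^{b(\theta+\alpha)}$. For small $\epsilon\neq0$, it defines an invariant line of $T_{0,w}$ on $\Imag\theta=\epsilon$. The exponent there is $|\int\ln|\kappa'(\theta+i\epsilon)|\,d\theta|$. This vanishes, because $\ln|\kappa'|$ is real-analytic and periodic with mean zero. So $E=0$ is subcritical for $H+w$, and Sec.~\ref{ext} gives Theorem~\ref{T1}(c).

\subsection{The instability of charged chains}

Let $d\ne0$. Avila and Krikorian~\cite{AK} showed by a second-derivative argument that typical cocycles of nonzero degree have a positive exponent. We need this within the smaller family of on-site perturbations.

Suppose that $T_{E,w}$ is analytically conjugate to rotations. Adding $sf(\theta)$ to $w_1$ multiplies it on the right by $1-sfX_1$. After conjugation, in the basis $(1,\pm i)^T$, the perturbed cocycle is
\begin{equation}
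\begin{pmatrix}\tau&0\\0&\tau^{-1}\end{pmatrix}
\left[1+sf\begin{pmatrix}ir&g\\ \bar g&-ir\end{pmatrix}\right].
\end{equation}
On the real axis, $|\tau|=1$, $r$ is real and $r^2=|g|^2\not\equiv0$. The winding number of $\tau$ is $-d$. All these functions, including $\bar g$, are continued analytically.

Fix a small $\epsilon$ with $d\epsilon>0$. Then $\int\ln|\tau(\theta+i\epsilon)|\,d\theta=2\pi d\epsilon>0$. For small $s$ the cocycle is therefore uniformly hyperbolic near $\Imag\theta=\epsilon$, with an analytic unstable direction $(1,sv+O(s^2))$. Invariance gives
\[
v(\theta+\alpha)=\tau(\theta)^{-2}\,(f\bar g+v)(\theta),
\]
which is solved by an exponentially convergent iteration. The multiplier along this direction is $\tau[1+isfr+s^2fgv+O(s^3)]$.

Its winding number is still $-d$, so $\gamma$ has slope $2\pi d$ at $\epsilon$. Convexity now gives
\begin{equation}\label{second}
\gamma(E)\ge\gamma(E,\epsilon)-2\pi d\epsilon=s^2D(f)+O(s^3),
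\end{equation}
where $D(f)=\frac12c_0(f)+\operatorname{Re}\sum_{n\ge1}c_n(f)$ and
\[
c_n(f)=\int_0^1\frac{(fg)(\theta+n\alpha)\,(f\bar g)(\theta)}{\prod_{k=0}^{n-1}\tau(\theta+k\alpha)^2}\,d\theta .
\]
We have moved each contour to the real axis, which also shows that the term linear in $s$ is imaginary. The $c_n$ decay exponentially. Adding the cosine and sine modes, we get
\begin{multline}
D(\cos2\pi l\theta)+D(\sin2\pi l\theta)\\
=\tfrac12c_0(1)+\sum_{n\ge1}\operatorname{Re}c_n(1)\cos(2\pi nl\alpha).
\end{multline}
The right side is a continuous periodic function, evaluated at $l\alpha$, whose mean is $\frac12\int|g|^2>0$. The points $l\alpha$ are dense modulo $1$. So $D(f)>0$ for some mode $f$ of Eq.~\eqref{rand}.

Let $\mathcal S_{f,k}$ be the set of pairs $(E,w)$ whose exponent is zero at $w$ and at least $s^2/k$ at $w+sf$ for all $|s|\le1/k$. It is Borel, since the exponent is upper semicontinuous. For fixed $E$ it meets each line in the direction $f$ in a discrete set, so it has probability zero. By Fubini's theorem, almost surely the energies with $(E,w)\in\bigcup_{f,k}\mathcal S_{f,k}$ form a null set.

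By (II), F4 and Eq.~\eqref{second}, almost every zero-exponent energy of $H+w$ lies in this null set. So $|Z|=0$ for $H+w$, and (I) gives Theorem~\ref{T1}(b).

The potential \eqref{rand} is small on any given strip when $\delta$ is small. Parts (a) and (b) thus show that a stable metal is transparent and has $Q=0$. Both properties are unchanged by analytic potentials. This completes Theorem~\ref{T1}, and proves that (i) implies (iii) in Theorem~\ref{T2}.

\section{The mechanism of protection and its limits}\label{mech}

Equation~\eqref{frame} shows how a transparent singularity works. The vectors $\xi_n$ stay finite, and $t_n$ diverges where $\xi_n$ and $\xi_{n+1}$ become linearly dependent. The singularity then locks neighboring amplitudes together, or forces one of them to vanish. It acts as a constraint on the wave, which passes through the cluster with a finite transfer matrix.

The levels removed by the constraint escape to infinite energy, and $Q$ counts their net flow as $\theta$ goes around the circle. A net flow makes the transfer matrix wind, which rules out subcritical energies. We now apply the criterion to three families.

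\subsection{Trimers}

Each cell of the chain in Ref.~\cite{ZLZL} has three sites $a,b,c$. The bonds $ab$ and $bc$ have hopping $t(\theta)$, the site $b$ has potential $V(\theta)$, and a constant hopping $J\ne0$ joins the cells. We allow arbitrary meromorphic $t$ and $V$.

\begin{corollary}\label{C}
At any admissible phase, the trimer chain has AC spectrum if and only if $1/t$ and $V/t^2$ are bounded. It is then a stable metal, with AC spectrum in every neighborhood of $E=J$ and of $E=-J$.
\end{corollary}

Necessity follows from Theorem~\ref{T1}(a) and Eq.~\eqref{hier}. For sufficiency, put $x=(E-V)/t^2$. The transfer matrix for $(\psi_{a,j},\psi_{c,j-1})$ is~\cite{ZLZL}
\begin{equation}\label{tri}
\begin{pmatrix}(E^2x-2E)/J&1-Ex\\ Ex-1&-Jx\end{pmatrix}.
\end{equation}
It is analytic with determinant one, and $\psi_{b,j}=(E\psi_{a,j}-J\psi_{c,j-1})/t$. So the chain is transparent. At $E=\pm J$ the matrix becomes
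\[
\mp1+(Jx\mp1)\begin{pmatrix}1&\mp1\\ \pm1&-1\end{pmatrix}.
\]
The last matrix is constant and nilpotent. Products therefore grow at most linearly, even at complex phases. Both energies are subcritical, and Theorem~\ref{T2} applies.

Corollary~\ref{C} proves the conjecture of Ref.~\cite{ZLZL} and its converse for this geometry, at every coupling strength.

For the original choice $t=t_*/\cos2\pi\theta$ and $V=\lambda/\cos^22\pi\theta$, the matrix \eqref{tri} has period $1/2$. The slopes in F1 are then multiples of $4\pi$, and the large-$\epsilon$ limit gives
\[
\gamma(E,\epsilon)=\max\Big\{\gamma(E),\ \ln\Big|\frac{E^3-J^2E}{4Jt_*^2}\Big|+4\pi|\epsilon|\Big\}.
\]
By Theorem~\ref{T2}, the spectrum in the window $|E^3-J^2E|<4|J|t_*^2$ found in Ref.~\cite{ZLZL} is purely AC, for every irrational $\alpha$ and almost every phase.

\subsection{Cancellation without extended states}

Take $p=1$, $\phi_n=2\pi(\theta+n\alpha)$ and $s_n=\sin\phi_n$, and consider
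\begin{equation}\label{pair}
t_n=\frac1{s_n},\qquad V_n=-\frac{C_n}{s_n}-\frac{C_{n-1}}{s_{n-1}}.
\end{equation}
Put $\eta_n=(C_{n-1}\psi_n-\psi_{n-1})/s_{n-1}$. The pair $(\psi_n,\eta_n)$ evolves by
\begin{equation}\label{pairT}
T_E=\begin{pmatrix}C_n&s_n\\ (C_n^2-1)/s_n&C_n\end{pmatrix}\begin{pmatrix}1&0\\E&1\end{pmatrix}.
\end{equation}
All poles cancel both for $C_n=1$ and for $C_n=\cos\phi_n$. The Wronskian is the determinant of two such pairs, so both chains are transparent. In each, a single level diverges like $-2C_n/s_n$ at $\phi_n=0$ and at $\phi_n=\pi$.

For $C_n=1$ the charges are $-1$ and $+1$. The matrix $T_0$ is triangular with unit diagonal, so $E=0$ is subcritical. This chain is a stable metal with one site per cell. From F1 and the large-$\epsilon$ limit,
\[
\gamma(E,\epsilon)=\max\{\gamma(E),\ \ln|E/2|+2\pi|\epsilon|\}.
\]
The spectrum in $|E|<2$ is thus purely AC for almost every phase, while $\gamma(E)>0$ for $|E|>2$.

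For $C_n=\cos\phi_n$ both charges are $-1$, so $Q=-2$. The first factor in Eq.~\eqref{pairT} is now a rotation, as in Herman's example~\cite{Herman}. For large $|\epsilon|$ we find $\gamma(E,\epsilon)=\ln|1+iE/2|+2\pi|\epsilon|$. Convexity and Eq.~\eqref{slope} extend this formula to $\epsilon=0$:
\begin{equation}
\gamma(E)=\tfrac12\ln(1+E^2/4).
\end{equation}
Hence $Z=\{0\}$, and by (I) there is no AC spectrum at any admissible phase. Yet the hopping cancels every divergence of the potential, and the mapped transfer matrix is entire. If cancellation is understood as the absence of poles after mapping, the conjecture is therefore false for general chains.

\subsection{Bounded potentials}

Suppose that $V$ is bounded and the hopping has no real zeros. Suppose also that each cluster is a run of consecutive bonds with poles of equal order. Then $H$ can be made a stable metal if and only if every run has an even number of bonds.

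To check this we may set $V=0$. The levels of a box are then symmetric about zero, so $Q=0$. Also $W_{mn}(0)=0$ for even $n-m$, and otherwise
\[
W_{mn}(0)=\pm\frac{t_{m+1}t_{m+3}\cdots t_{n-2}}{t_mt_{m+2}\cdots t_{n-1}} .
\]
This has a pole exactly when a run begins and ends in the numerator, which is possible only for odd runs. A run of odd length $r$ is first detected at $n-m=r+2$. So no fixed number of the conditions in the hierarchy \eqref{hier} suffices for all chains.

\section{Conclusion}\label{concl}

The singularities of a meromorphic quasiperiodic chain are compatible with stable extended states exactly when they are transparent and their total charge is zero. A transparent chain is itself a stable metal exactly when it has a subcritical energy. These results hold for every unit cell and every irrational frequency. They prove the cancellation conjecture for trimers and identify the topological condition that it needs in general.

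Three questions remain open. For $Q\ne0$, we have shown that arbitrarily small potentials remove any AC spectrum, but we have not excluded it in finely tuned chains. Purity of the AC spectrum is proved for almost every phase, although its existence is proved for every admissible phase. Finally, we have not separated localized from critical states in the singular part of the spectrum.

\begin{thebibliography}{99}
\bibitem{Anderson} P. W. Anderson, Phys. Rev. \textbf{109}, 1492 (1958).
\bibitem{Abrahams} E. Abrahams, P. W. Anderson, D. C. Licciardello, and T. V. Ramakrishnan, Phys. Rev. Lett. \textbf{42}, 673 (1979).
\bibitem{AA} S. Aubry and G. Andr\'e, Ann. Israel Phys. Soc. \textbf{3}, 133 (1980).
\bibitem{Global} A. Avila, Global theory of one-frequency Schr\"odinger operators, Acta Math. \textbf{215}, 1 (2015).
\bibitem{Mosaic} Y. Wang \emph{et al.}, One-dimensional quasiperiodic mosaic lattice with exact mobility edges, Phys. Rev. Lett. \textbf{125}, 196604 (2020).
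\bibitem{WXYZZ} Y. Wang, X. Xia, J. You, Z. Zheng, and Q. Zhou, Exact mobility edges for 1D quasiperiodic models, arXiv:2110.00962.
\bibitem{Hu} H.-T. Hu \emph{et al.}, Hidden self-duality and exact mobility edges in quasiperiodic network models, arXiv:2411.06843.
\bibitem{Dombrowski} J. Dombrowski, Quasitriangular matrices, Proc. Amer. Math. Soc. \textbf{69}, 95 (1978).
\bibitem{SS} B. Simon and T. Spencer, Trace class perturbations and the absence of absolutely continuous spectra, Commun. Math. Phys. \textbf{125}, 113 (1989).
\bibitem{Liu} T. Liu, X. Xia, S. Longhi, and L. Sanchez-Palencia, Anomalous mobility edges in one-dimensional quasiperiodic models, SciPost Phys. \textbf{12}, 027 (2022).
\bibitem{WangZhou} Y. Wang and Q. Zhou, Exact new mobility edges, arXiv:2501.17523.
\bibitem{Unified} X.-C. Zhou \emph{et al.}, The fundamental localization phases in quasiperiodic systems: A unified framework and exact results, arXiv:2503.24380.
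\bibitem{ZLZL} J.-M. Zhang, S.-Z. Li, S.-L. Zhu, and Z. Li, Emergent extended states in an unbounded quasiperiodic lattice, arXiv:2502.13503.
\bibitem{Chen} Y.-Y. Chen, J.-M. Zhang, and Z. Li, Hidden unbounded potential and re-entrant multifractalization in a generalized Su-Schrieffer-Heeger model, arXiv:2608.17899.
\bibitem{Qi} Y. Qi, H. Lin, Q. Lu, D. Ruan, and G.-L. Long, Exact mobility edges in a disorder-free dimerized Stark lattice with effective unbounded hopping, arXiv:2601.02259.
\bibitem{Dong} Y. Dong, H. Liu, Z. You, and X. Yuan, Anderson localization for 1-d quasi-periodic Schr\"odinger operators with degenerate weights, arXiv:2602.17141.
\bibitem{Teschl} G. Teschl, \emph{Jacobi Operators and Completely Integrable Nonlinear Lattices} (AMS, 2000).
\bibitem{BJ} M. A. Barkatou and M. Jaroschek, Desingularization of first order linear difference systems with rational function coefficients, arXiv:1802.01150.
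\bibitem{AR1} A. Avila, Almost reducibility and absolute continuity I, arXiv:1006.0704.
\bibitem{AR2} A. Avila, KAM, Lyapunov exponents, and the spectral dichotomy for typical one-frequency Schr\"odinger operators, arXiv:2307.11071.
\bibitem{AFK} A. Avila, B. Fayad, and R. Krikorian, A KAM scheme for $\SL$ cocycles with Liouvillean frequencies, Geom. Funct. Anal. \textbf{21}, 1001 (2011); numbering as in arXiv:1001.2878.
\bibitem{HouYou} X. Hou and J. You, Invent. Math. \textbf{190}, 209 (2012); J. You and Q. Zhou, Commun. Math. Phys. \textbf{323}, 975 (2013).
\bibitem{AK} A. Avila and R. Krikorian, Monotonic cocycles, Invent. Math. \textbf{202}, 271 (2015); numbering as in arXiv:1310.0703.
\bibitem{ABD} A. Avila, J. Bochi, and D. Damanik, Cantor spectrum for Schr\"odinger operators with potentials arising from generalized skew-shifts, Duke Math. J. \textbf{146}, 253 (2009).
\bibitem{Sub} S. Khan and D. B. Pearson, Helv. Phys. Acta \textbf{65}, 505 (1992); D. J. Gilbert, Proc. Roy. Soc. Edinburgh A \textbf{112}, 213 (1989).
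\bibitem{LS} Y. Last and B. Simon, Eigenfunctions, transfer matrices, and absolutely continuous spectrum of one-dimensional Schr\"odinger operators, Invent. Math. \textbf{135}, 329 (1999).
\bibitem{Remling} C. Remling, \emph{Spectral Theory of Canonical Systems} (De Gruyter, 2018).
\bibitem{AJM} A. Avila, S. Jitomirskaya, and C. A. Marx, Spectral theory of extended Harper's model and a question by Erd\H{o}s and Szekeres, Invent. Math. \textbf{210}, 283 (2017).
\bibitem{Herman} M. R. Herman, Comment. Math. Helv. \textbf{58}, 453 (1983).
\end{thebibliography}

\end{document}
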